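\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\parskip\medskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\BB}{\mathbb B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Sharp asymptotics for the mixing time on the giant component of the random geometric graph}
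\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the simple random walk on the giant component of the random geometric graph with radius $r$ in a torus or cube of volume $n$ and dimension $d\ge2$. Its mixing and relaxation times were known up to constant factors. We find their exact asymptotics for every $r\ll n^{1/d}$ that stays a fixed amount above the percolation threshold $r_g$. Both are explicit multiples of $n^{2/d}/\sigma^2(r)$, where $\sigma^2(r)$ is a diffusion constant. This follows from a local limit theorem that is uniform over all pairs of vertices. We also prove that $\sigma^2(r)\to0$ as $r\downarrow r_g$ in every dimension, so the order $n^{2/d}$ does not persist up to the threshold. For $d=2$ it fails along every sequence of radii tending to $r_g$ from above.
\end{abstract}

\section{Introduction}

This paper determines the leading term of the mixing time of the simple random walk on a supercritical random geometric graph. The model is the following.

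\begin{definition}[Random geometric graph]
Let $d\ge2$ and let $\T$ be either the torus $\R^d/\Z^d$ or the cube $[0,1]^d$. The vertices of $G$ are the points of a Poisson process of intensity $1$ on $n^{1/d}\T$. Two vertices are neighbours when their Euclidean distance is at most $r=r(n)$.
\end{definition}

Let $r_g$ be the critical radius for the existence of an infinite component in the same construction on $\R^d$. We write $L_1(G)$ for the component of $G$ with the most vertices. For $r>r_g$ this is the giant component \cite{Pen}.

\begin{definition}
Let $P$ be the transition matrix of the simple random walk on $L_1(G)$, let $\mu$ be its invariant distribution, and let $1=\beta_0>\beta_1\ge\dots\ge\beta_{\min}$ be its eigenvalues. Set
\[
\tmix(\eps)=\min\Big\{t:\max_x d_{\mathrm{TV}}(P^t(x,\cdot),\mu)\le\eps\Big\},\qquad
\trel=\frac1{1-\max(\beta_1,|\beta_{\min}|)},
\]
and $\tmix=\tmix(1/4)$.
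\end{definition}

Haaland and \v{S}arkovi\'c \cite{HS} proved that on the torus $\tmix$ and $\trel$ have order $n^{2/d}$ with high probability when $r$ stays in a compact subset of $(r_g,\infty)$. Independently, Kiwi, Martinez and Mitsche \cite{KMM} obtained the order $n^{2/d}/r^2$ for the continuous time walk in the cube, for all $r\ge(1+\eps)r_g$. Our main result replaces these bounds by asymptotics.

Let $q_s(\xi,\zeta)$ be the transition density of standard Brownian motion on $\T$, reflected at the boundary in the case of the cube. On the torus its total variation distance from equilibrium is
\[
D_d(s)=\frac12\int_{[0,1]^d}\Big|\sum_{k\in\Z^d\setminus\{0\}}e^{-2\pi^2|k|^2s}\cos(2\pi k\cdot\xi)\Big|\,d\xi .
\]
This function is continuous and decreases strictly from $1$ to $0$. Let $\tau_d$ be its inverse. The function $\sigma^2\colon(r_g,\infty)\to(0,\infty)$ below depends only on $d$ and is defined in \eqref{eq:sigma}.

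\begin{theorem}\label{thm:main}
Let $d\ge2$, $\liminf r(n)>r_g$ and $r(n)\ll n^{1/d}$. On the torus, for every $\eps\in(0,1)$,
\[
\frac{\sigma^2(r)}{n^{2/d}}\,\tmix(\eps)\to\tau_d(\eps)
\qquad\text{and}\qquad
\frac{\sigma^2(r)}{n^{2/d}}\,\trel\to\frac1{2\pi^2}
\]
in probability. The limits are the same for the rate one continuous time walk, and twice as large for the lazy walk. In the cube all these limits are multiplied by $4$.
\end{theorem}

In particular $\tmix(\eps)/\trel\to2\pi^2\tau_d(\eps)$, whatever the radius. The condition $r\ll n^{1/d}$ says only that the mixing time diverges. The theorem rests on the following stronger statement.

\begin{theorem}\label{thm:llt}
Under the same assumptions, for every $\delta>0$, in probability,
\[
\sup_{t\ge\delta n^{2/d}/r^2}\ \max_{x,y\in L_1(G)}
\left|\frac{P^t(x,y)}{\mu(y)}-q_{\sigma^2(r)t/n^{2/d}}\Big(\frac x{n^{1/d}},\frac y{n^{1/d}}\Big)\right|\to0 .
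\]
\end{theorem}

We also find the behaviour of $\sigma^2$ at both ends of its range. It shows that the gap between $r$ and $r_g$ assumed in \cite{HS,KMM} cannot be removed.

\begin{theorem}\label{thm:sigma}
For every $d\ge2$ the function $\sigma^2$ is continuous, and
\[
\lim_{r\to\infty}\frac{\sigma^2(r)}{r^2}=\frac1{d+2},\qquad \lim_{r\downarrow r_g}\sigma^2(r)=0 .
\]
If $r(n)\downarrow r_g$ slowly enough, then $\tmix/n^{2/d}$ and $\trel/n^{2/d}$ tend to infinity in probability.
\end{theorem}

In the plane no condition on the speed is needed.

\begin{proposition}\label{prop:plane}
Let $d=2$, $r(n)\ge r_g$ and $r(n)\to r_g$. On the torus, $\tmix/n$ and $\trel/n$ tend to infinity in probability.
\end{proposition}

We do not prove the analogue of Proposition~\ref{prop:plane} for $d\ge3$. Our argument needs the largest critical component to be spread over macroscopic distances, and we can show this only for $d=2$.

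Besides \cite{HS,KMM}, the closest work is that of Armstrong and Venkatraman \cite{AV1,AV2}. For a fixed supercritical radius they prove convergence, with rates, of the Dirichlet eigenvalues and eigenfunctions of the unnormalised graph Laplacian, and they remark that the Neumann case is similar. Qualitative homogenisation on point processes is treated by Faggionato \cite{Fag}. So homogenisation at a fixed radius is not new, although we do not use these results. Here we must also handle the worst starting vertex, discrete time, and radii that vary or diverge. For lattice percolation, the order of the mixing time is due to Benjamini and Mossel \cite{BM} and the local limit theorem to Barlow and Hambly \cite{BH}. The lattice diffusion constant is smooth in the supercritical phase \cite{GZ}, and its near-critical order is known in high dimensions \cite{GHL}. The passage from heat kernels to limits of mixing times is developed in general by Croydon, Hambly and Kumagai \cite{CHK}.

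\section{Proof overview and preliminary results}

The upper bounds in \cite{HS,KMM} use isoperimetry, which loses a constant factor. We prove instead that the eigenvalues and eigenfunctions of $P$ converge to those of the Laplacian on $\T$.

Section~\ref{sec:sob} compares a function on the giant with its averages on blocks of constant size. The cost is a random weight with bounded moments, and H\"older's inequality then gives a Sobolev inequality. The blocks are those of Antal and Pisztora \cite{AP}, and this use of them follows Armstrong and Dario \cite{AD}. We work with the Dirichlet form of $P^2$, which removes the need for laziness. The Sobolev inequality gives compactness in $L^2$, and heat kernel bounds that turn $L^2$ convergence of eigenfunctions into uniform convergence.

Sections~\ref{sec:diff} and~\ref{sec:mix} identify the limit, using correctors for the upper bound and flows for the lower bound, as is usual in homogenisation. For the lower bound we first thin the Poisson process to a fixed intensity. The normalised Dirichlet form is the average of the thinned ones, so one argument covers all radii. Sections~\ref{sec:crit} and~\ref{sec:plane} treat the threshold.

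From now on all lengths are divided by $r$. Thus $G$ is built on a Poisson process $\omega$ of intensity $\lambda=r^d$ on $N\T$, where $N=n^{1/d}/r\to\infty$, and $x\sim y$ means $0<|x-y|\le1$. We put $\lambda_c=r_g^d$ and $\cC=L_1(G)$.

\begin{definition}[Diffusion constant]
Let $\omega$ have intensity $\lambda$ on $\R^d$. A \emph{field} is a measurable function $g(x,y)=g(\omega;x,y)$ of ordered pairs of neighbours that is unchanged when $\omega,x,y$ are translated together. With $Y$ uniform in the unit ball, set
\[
\langle g\rangle_\lambda=\EE\, g(\omega\cup\{0,Y\};0,Y),\qquad \|g\|_\lambda^2=\langle g^2\rangle_\lambda .
\]
A field, or a function $\phi(x)=\phi(\omega-x)$, is \emph{local} if it is bounded and depends only on the points within a bounded distance of $x$. Write $\nabla f(x,y)=f(y)-f(x)$, and let $x_i$ be the $i$th coordinate function. Define
\begin{equation}\label{eq:sigma}
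\begin{gathered}
a(\lambda)=\inf_{\phi\text{ local}}\|\nabla(x_1+\phi)\|_\lambda^2,\qquad
m(\lambda)=\langle\one\{x\text{ is in an infinite component}\}\rangle_\lambda,\\
\kappa(\lambda)=a(\lambda)/m(\lambda),\qquad \sigma^2(r)=r^2\kappa(r^d).
\end{gathered}
\end{equation}
We also set $a(\infty)=1/(d+2)$ and $m(\infty)=1$.
\end{definition}

Let $\gamma_d$ be the volume of the unit ball. By the Mecke formula, $\gamma_d\lambda^2\langle g\rangle_\lambda$ is the expected sum of $g(x,y)$ over the ordered pairs $x\sim y$ with $x$ in a unit cube. It is unchanged when $g(x,y)$ is replaced by $g(y,x)$. If $g$ is local, it is continuous in $\lambda$.

Notation: By passing to subsequences, it suffices to prove Theorems~\ref{thm:main} and~\ref{thm:llt} when $\lambda\to\lambda_*\in(\lambda_c,\infty]$. We assume this until the end of Section~\ref{sec:mix}. Unless stated otherwise, constants $c,C$ and those implicit in $\lesssim$ depend only on $d$ and $\lambda_*$, and estimates hold for $N$ large and $\lambda$ near $\lambda_*$. For $F$ on $\T$ we write $F_N(x)=F(x/N)$. The total degree of a vertex set $S$ is $\deg(S)$. For functions on $\cC$, the norm $\|\cdot\|_b$ is that of $L^b(\mu)$, and
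\[
p_t(x,y)=\frac{P^t(x,y)}{\mu(y)},\qquad \cE(f)=\langle (I-P)f,f\rangle_\mu,\qquad \cE_2(f)=\|f\|_2^2-\|Pf\|_2^2\le2\cE(f).
\]
On $N\T$ we put $[g]=(\gamma_d\lambda^2N^d)^{-1}\sum_{x\sim y}g(x,y)$, summing over ordered pairs. Then
\begin{equation}\label{eq:forms}
2\cE(f)=\frac{[(\nabla f)^2\one_\cC]}{[\one_\cC]},\qquad \|f\|_2^2=\frac{[f(x)^2\one_\cC]}{[\one_\cC]} .
\end{equation}

If $g$ is a local field and $\Psi$ is continuous, then
\begin{equation}\label{eq:lln}
[\Psi_N(x)g]-\langle g\rangle_\lambda\int_\T\Psi\to0\quad\text{in probability}.
\end{equation}
This is Chebyshev's inequality: the contributions of unit cubes are finitely dependent and, after division by $\lambda^2$, have bounded second moments.

We use the Harris and BK inequalities for Poisson processes \cite[Chapter 2]{MR}. The first says that increasing events are positively correlated. The second says that two increasing events occur on disjoint sets of points with probability at most the product of their probabilities. We need two further results.

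\begin{lemma}[\cite{PP}; see also {\cite[Proposition 10.13]{Pen}}]\label{lem:PP}
Fix $\lambda>\lambda_c$. With probability tending to $1$ as $s\to\infty$, the graph in a cube of side $s$ has a component that comes within distance $1$ of every face, and every other component has $\ell_\infty$-diameter less than $s/10$.
\end{lemma}

\begin{lemma}[{\cite[Lemma 2]{Tim}}]\label{lem:timar}
Consider a graph whose cycle space is generated by triangles. If $B$ is a connected set of vertices and $U$ is a component of its complement, then the vertices of $U$ adjacent to $B$ form a connected set.
\end{lemma}

This applies to $\Z^d$ and to its boxes, with points at $\ell_\infty$-distance $1$ adjacent. The last preliminary is a law of large numbers for the giant. It is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:giant}
The function $m$ is positive and continuous on $(\lambda_c,\infty]$. With high probability, all components of $G$ except $\cC$ have diameter $O((\log N)^2)$. For continuous $\Psi$ we have $[\Psi_N(x)\one_\cC]\to m(\lambda_*)\int_\T\Psi$ in probability.
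\end{lemma}

\section{Sobolev and heat kernel bounds for \texorpdfstring{$d\ge2$}{d>=2}}\label{sec:sob}

\begin{definition}[Blocks and cells]
Given $L_0\ge10$, tile $N\T$ by cubes $Q_z$ of side $L\in[L_0,2L_0]$, called \emph{blocks}. They are indexed by a discrete torus or box $\BB$ of side $M=N/L$. Distance and adjacency in $\BB$ refer to the $\ell_\infty$ metric. Let $Q_z^+$ be the cube of $3^d$ blocks that contains $Q_z$ and all adjacent blocks. It is centred at $Q_z$ unless $z$ is on the boundary of the box. Divide each block into equal cubic \emph{cells} of side between $\frac1{4d}$ and $\frac1{2d}$. Points in equal or touching cells are then neighbours.
\end{definition}

Everything up to and including Lemma~\ref{lem:local} also applies to $\R^d$. There we take $\BB=\Z^d$ and $L=L_0$, and make all choices in a translation invariant way.

\begin{definition}[Good and dense blocks]
A block $z$ is \emph{good} if the graphs induced on $Q_z$ and on $Q_z^+$ each have exactly one component of $\ell_\infty$-diameter at least $L/2$, and the one in $Q_z$, denoted $K_z$, contains a triangle. Otherwise it is \emph{bad}. It is \emph{dense} if each cell of each block within distance $3$ of $z$ contains at least three points, and between half and twice its expected number.
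\end{definition}

Dense blocks are good, and $\PP(z\text{ is not dense})\le Ce^{-c\lambda}$. If $z$ is good, the definition gives the following.
\begin{itemize}
\item[(G)] The set $K_z$ is joined inside $Q_z^+$ to $K_w$ for every adjacent good block $w$. It is also joined inside $Q_z^+$ to every vertex of $Q_z$ whose component is not contained in $Q_z^+$.
\end{itemize}

\begin{claim}
For every $\eps>0$ there is $L_0$ such that, for all $\lambda$ near $\lambda_*$, each block is bad with probability at most $\eps$.
\end{claim}

\begin{proof}
If $\lambda_*=\infty$, take $L_0=10$ and use dense blocks. Otherwise it suffices to treat $\lambda=\lambda_*$, since the law of the process in a bounded region is continuous in total variation. Lemma~\ref{lem:PP} gives everything except the triangle, for which we sprinkle as in \cite{HS}. At an intensity in $(\lambda_c,\lambda_*)$, the crossing component of $Q_z$ contains order $L$ points at mutual distances greater than $1$. The remaining points put two vertices of $Q_z$ within distance $1/2$ of each of them with probability bounded below, independently. So a triangle appears with probability tending to $1$ as $L\to\infty$.
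\end{proof}

Goodness of $z$ depends only on the blocks within distance $2$. Counting lattice animals, the cluster of bad blocks containing $z$ therefore has size at least $k$ with probability at most $(C_d\eps^{c_d})^k$. We fix $\eps$ so that this is at most $e^{-k}$. The event $\Omega_0$ that all bad clusters have size at most $(\log N)^2$ then has high probability. We work on $\Omega_0$ and restrict expectations to it.

For a bad cluster $B$, one component $U(B)$ of $\BB\setminus B$ contains all blocks outside the bounding box of $B$. The set $\widehat B=\BB\setminus U(B)$ is connected and has diameter less than $|B|$. The maximal sets among the $\widehat B$ are called \emph{holes}. (In $\R^d$ we let $\Omega_0$ be the almost sure event that bad clusters are finite and each block lies in finitely many $\widehat B$.)

Let $\rho_z$ be $10$ plus the largest diameter of a hole within distance $2$ of $z$, with $\rho_z=10$ if there is none. Call $z$ \emph{regular} if it is dense and there is no such hole. Summing the bound on bad clusters gives
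\begin{equation}\label{eq:tails}
\PP(\rho_z>k)\le Ce^{-ck},\qquad \PP(z\text{ is not regular})\le Ce^{-c\lambda}.
\end{equation}
The second bound is trivial if $\lambda_*<\infty$, and otherwise follows by taking $\eps=Ce^{-c\lambda}$.

Write $\partial H$ for the set of blocks outside $H$ adjacent to $H$. If $z$ lies in a hole $H$, choose $\hat z\in\partial H$. Otherwise put $\hat z=z$.

\begin{lemma}\label{lem:holes}
The blocks $\hat z$ are good, and all the sets $K_{\hat z}$ lie in one component $\cC'$ of $G$. For every $z$:
\begin{enumerate}
\item any other component that meets $Q_z$ stays in the blocks within distance $\rho_z$ of $z$;
\item the vertices of $(\cC'\cap Q_z)\cup\bigcup_{|w-z|\le1}K_{\hat w}$ are joined to each other inside the blocks within distance $\rho_z-1$ of $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H=\widehat B$ be a hole. Then $\partial H$ consists of the blocks of $U(B)$ adjacent to $B$. They are good, and $\partial H$ is connected by Lemma~\ref{lem:timar} (on the torus, lift $B$ to $\Z^d$). Let $B'$ be another bad cluster. The connected set $B\cup\partial H$ avoids $B'$, so it lies in $U(B')$ or in $\widehat{B'}$. In the second case $U(B')$ avoids $B$, so $U(B')\subset U(B)$ and $H\subsetneq\widehat{B'}$. This contradicts maximality. Hence $\partial H$ meets no hole, and distinct holes are disjoint and non-adjacent.

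A path of blocks can be diverted around each hole $H$ along $\partial H$, so the blocks outside the holes form a connected set. By (G), their sets $K_w$ lie in one component $\cC'$. Any other component either has a vertex in a block $w$ outside the holes, and is then contained in $Q_w^+$ by (G), or lies in a single hole. This proves 1.

If $z$ is outside the holes, (G) joins each vertex of $\cC'\cap Q_z$ to $K_z$. If $z$ is in a hole $H$, follow a path from the vertex until it enters a block of $\partial H$, apply (G) there, and continue along $\partial H$ to $K_{\hat z}$. Finally, if $w$ is adjacent to $z$, then either both are outside the holes, or $\hat z,\hat w\in\partial H$ for a hole $H$ containing one of them. In both cases (G) joins $K_{\hat z}$ to $K_{\hat w}$ within the stated distance.
\end{proof}

In $\R^d$, $\cC'$ is the unique infinite component. In $N\T$ it equals $\cC$ with high probability, by Lemma~\ref{lem:giant}. For $f\colon\cC'\to\R$, let $\bar f(z)$ be the average of $f$ over $K_{\hat z}$, and put
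\[
e_f(z)=\frac1{\lambda^2}\sum_{v\in\cC'\cap Q_z}\frac1{\deg v}\sum_{x,y\sim v}(f(x)-f(y))^2,\qquad
\tilde e_f(z)=\sum_{w}\frac{e_f(w)}{(1+|w-z|)^{d+1}} .
\]

\begin{lemma}\label{lem:local}
There are random variables $W_z\ge1$, with $\EE W_z^k\le C_k$ for every $k$, such that $\deg(\cC'\cap Q_z)\le\lambda^2W_z$ and, for every $f$,
\begin{equation}\label{eq:local}
\frac1{\lambda^2}\sum_{x\in\cC'\cap Q_z}\deg(x)\,(f(x)-\bar f(z))^2+\sum_{|w-z|=1}(\bar f(w)-\bar f(z))^2\le W_z\,\tilde e_f(z).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Sigma=\sum_{|w-z|\le\rho_z}e_f(w)$, and let $V$ be the number of points in the blocks within distance $\rho_z$ of $z$. By \eqref{eq:tails} and Cauchy--Schwarz, $\EE V^k\le C_k\lambda^k$.

Since $K_{\hat z}$ contains a triangle, any two of the vertices in part 2 of Lemma~\ref{lem:holes} are joined by a walk of even length inside the blocks named there. In a shortest such walk $x_0,v_1,x_1,\dots,v_j,x_j$ the $x_i$ are distinct. So $j\le V$, and also $\deg v_i\le V$. Cauchy--Schwarz gives $(f(x_0)-f(x_j))^2\le V^2\lambda^2\Sigma$. Hence the left side of \eqref{eq:local} is at most $C(V+\lambda)^4\Sigma$.

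Suppose now that $z$ is regular. Then all points of $Q_z^+$ lie in $\cC'$ and have degree of order $\lambda$, and $K_{\hat w}=\omega\cap Q_w$ for $|w-z|\le1$. Let $S,S'\subset Q_z^+$ be equal or touching cells. Points $x\in S$ and $y\in S'$ have order $\lambda$ common neighbours in $S$, so
\[
\sum_{x\in\omega\cap S,\ y\in\omega\cap S'}(f(x)-f(y))^2\lesssim\lambda^2\Sigma .
\]
Chaining through boundedly many cells gives the same bound for the sum over all pairs in $Q_z^+$. By Jensen's inequality the left side of \eqref{eq:local} is then at most $C\Sigma$.

We may therefore take $W_z=C(1+\rho_z)^{d+1}\big(1+(V+\lambda)^4\one\{z\text{ is not regular}\}\big)$. This also bounds $\lambda^{-2}\deg(\cC'\cap Q_z)$, and its moments are bounded by \eqref{eq:tails}.
\end{proof}

For $A\ge1$, let $\Omega_A$ be the event that $\Omega_0$ holds, $\cC'=\cC$, and
\[
A^{-1}\le[\one_\cC]\le A,\qquad M^{-d}\sum_zW_z^{4d}\le A,\qquad \max_{x,y}p_1(x,y)\le N^{d+3}.
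\]
Then
\begin{equation}\label{eq:tight}
\lim_{A\to\infty}\liminf_{n\to\infty}\PP(\Omega_A)=1 .
\end{equation}
This follows from Lemma~\ref{lem:giant} and Markov's inequality, except for the bound on $p_1$. For that, use $p_1\le\deg(\cC)/(\min_{\cC}\deg)^2$. This is $O(N^{d+2})$ if $\lambda\le N$. If $\lambda>N$, then all blocks are dense with high probability and it is $O(N^d)$.

In the rest of this section we work on $\Omega_A$, and constants may depend on $A$. Functions on $\BB$ are also regarded as functions on $\cC$. For $k\le M$, split $\BB$ into $k^d$ boxes with sides $\lfloor M/k\rfloor$ or $\lceil M/k\rceil$. Let $\Pi_kf$ be equal on each box to the average of $\bar f$ over that box.

\begin{proposition}\label{prop:sob}
Let $\frac1b=\frac12-\frac1{8d}$. For all $f\colon\cC\to\R$ and $k\le M$,
\[
\|f-\bar f\|_2^2\lesssim N^{1/4}\cE_2(f),\qquad \|\bar f-\Pi_kf\|_b^2\lesssim \frac{N^2}k\,\cE_2(f).
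\]
\end{proposition}

\begin{proof}
Write $|\cdot|_s$ for the $L^s$ norm of the uniform probability measure on $\BB$. We have $\cE_2(f)=\frac{\lambda^2}{2\deg(\cC)}\sum_ze_f(z)$, so $|\tilde e_f|_1\lesssim\cE_2(f)$. Since $\max_zW_z\lesssim N^{1/4}$, summing \eqref{eq:local} gives the first bound.

Let $\frac1{b_0}=\frac12+\frac1{4d}$ and $\frac1{b_1}=\frac12-\frac1{4d}$, and let $g(z)^2$ be the second sum in \eqref{eq:local}. By H\"older's inequality, $|g|_{b_0}^2\le|W|_{2d}|\tilde e_f|_1\lesssim\cE_2(f)$. The Sobolev--Poincar\'e inequality in each of the $k^d$ lattice boxes $B$ gives
\[
\|\bar f-\Pi_kf\|_{\ell^{b_1}(B)}\lesssim(M/k)^{1/2}\|g\|_{\ell^{b_0}(B)},
\]
because $1-d(\frac1{b_0}-\frac1{b_1})=\frac12$. Summing over the boxes, using $b_1\ge b_0$, and normalising, we get $|\bar f-\Pi_kf|_{b_1}\lesssim Mk^{-1/2}|g|_{b_0}$. Finally $\mu(Q_z)\lesssim W_zM^{-d}$ and $\frac b{b_1}+\frac1{4d-1}=1$. So H\"older's inequality gives $\|\bar f-\Pi_kf\|_b^b\lesssim|W|_{4d-1}|\bar f-\Pi_kf|_{b_1}^b$, and the second bound follows.
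\end{proof}

\begin{proposition}\label{prop:heat}
Let $X$ be the simple random walk. For all $x\in\cC$ and $1\le t\le N^2$,
\[
\|p_t(x,\cdot)\|_2^2\lesssim(N^2/t)^{4d},\qquad \mathbf E_x|X_t-x|\lesssim N\,(t/N^2)^{1/4}.
\]
\end{proposition}

\begin{proof}
The first bound is Nash's argument. Let $f=p_t(x,\cdot)$ and $u_t=\|f\|_2^2$, so that $\|f\|_1=1$ and $\cE_2(f)=u_t-u_{t+1}$. Put $R=N^2\cE_2(f)+u_t$. By Proposition~\ref{prop:sob}, the constant $\Pi_1f$ has square at most $CR$, and hence $\|\bar f\|_b^2\lesssim R$. The set $S=\{f>u_t/2\}$ has $\mu(S)\le2/u_t$. Therefore
\[
\frac{u_t}2\le\|f\one_S\|_2^2\lesssim\|f-\bar f\|_2^2+\mu(S)^{\frac1{4d}}\|\bar f\|_b^2
\lesssim\big(N^{-7/4}+u_t^{-\frac1{4d}}\big)R\lesssim u_t^{-\frac1{4d}}R,
\]
where the last step uses $u_t\le u_1\le N^{d+3}\le N^{7d}$. While $u_t$ exceeds a large constant, this gives $u_t-u_{t+1}\ge cN^{-2}u_t^{1+1/(4d)}$. By convexity, $u_t^{-1/(4d)}$ then increases by at least $c'N^{-2}$ at each step. Since $u_1^{-1/(4d)}\ge N^{-2}$ and $u_t$ is non-increasing, the first bound follows.

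For the second we use the forward-backward martingale decomposition \cite{LZ,NPSS}. Let $\xi(x,y)$ be one coordinate of the displacement along an edge, and let $\bar\xi(x)=\sum_yP(x,y)\xi(x,y)$. Then
\[
2\sum_{i<s}\xi(X_i,X_{i+1})=\sum_{i<s}\big(\xi(X_i,X_{i+1})-\bar\xi(X_i)\big)-\sum_{i<s}\big(\xi(X_{i+1},X_i)-\bar\xi(X_{i+1})\big)+\bar\xi(X_0)-\bar\xi(X_s).
\]
For the stationary walk, the two sums on the right are martingales with bounded increments, the second in reversed time. Azuma's inequality gives $\mathbf E_\mu|X_s-X_0|^{16d}\lesssim s^{8d}$. For $s\le t\le N^2$, the Markov property and Cauchy--Schwarz now give
\[
\mathbf E_x|X_{t+s}-X_t|^{8d}\le u_t^{1/2}\big(\mathbf E_\mu|X_s-X_0|^{16d}\big)^{1/2}\lesssim(N^2/t)^{2d}\,t^{4d}.
\]
Thus $\mathbf E_x|X_{t+s}-X_t|\lesssim N^{1/2}t^{1/4}$. Summing over dyadic times completes the proof.
\end{proof}

\section{Continuity of the diffusion constant}\label{sec:diff}

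In this section the Poisson process lives on $\R^d$.

\begin{lemma}\label{lem:h}
For each $\lambda\in(0,\infty)$ there are antisymmetric fields $h=(h_1,\dots,h_d)$ with the following properties. Each $h_i$ is a $\|\cdot\|_\lambda$-limit of fields $\nabla(x_i+\phi)$ with $\phi$ local. Almost surely, $h_i$ is the gradient of a harmonic function on every component, and so vanishes on finite components. Moreover $\langle h_ih_j\rangle_\lambda=\langle h_i\nabla x_j\rangle_\lambda=a(\lambda)\delta_{ij}$.
\end{lemma}

\begin{proof}
Let $h_i$ be the projection of $\nabla x_i$ onto the orthogonal complement of $\{\nabla\phi:\phi\text{ local}\}$. As a limit of gradients, it is antisymmetric and sums to zero around every cycle. For every local $\phi$ we have $0=\langle h_i\nabla\phi\rangle_\lambda=-2\langle\phi(x)h_i(x,y)\rangle_\lambda$. Local functions generate the $\sigma$-algebra, so almost surely $\sum_{y\sim x}h_i(x,y)=0$ for all $x$. The last assertion follows from orthogonality and from symmetry under reflections and permutations of the coordinates.
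\end{proof}

For $F\in L^2([0,1]^d)$ and $\psi\in C_c^\infty((0,1)^d;\R^d)$, put
\[
I(F,\psi)=\int\big(-2F\dv\psi-|\psi|^2\big).
\]
The supremum over $\psi$ equals $\int|\grad F|^2$ if $F\in H^1((0,1)^d)$, and is infinite otherwise.

\begin{lemma}\label{lem:flow}
Fix $\lambda'\in(\lambda_c,\infty)$, $\delta>0$, a smooth function $\Psi$, and $\psi$ as above. Let $U\subset(0,1)^d$ be a closed cube whose interior contains the support of $\psi$. For a process of intensity $\lambda'$, let $[\cdot]'$ denote $(\gamma_d\lambda'^2N^d)^{-1}$ times the sum over ordered pairs of neighbours that lie in $NU$ and in the infinite component. There are random variables $\eta_N\to0$ in $L^1$ such that, for all functions $f$ at once,
\[
[(N\nabla f)^2]'+\delta^{-1}[(f-\Psi_N)^2(x)]'\ge a(\lambda')I(\Psi,\psi)-C_\psi\delta-\eta_N .
\]
Here $C_\psi$ depends only on $\psi$ and $d$.
\end{lemma}

\begin{proof}
Let $J(x,y)=\psi\big(\frac{x+y}{2N}\big)\cdot h(x,y)$ and $w=f-\Psi_N$. Expanding $(N\nabla f-J)^2\ge0$ gives
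\[
[(N\nabla f)^2]'\ge[2NJ\nabla\Psi_N-J^2]'+2N[J\nabla w]' .
\]
By Taylor's formula, the ergodic theorem and Lemma~\ref{lem:h}, the first term on the right converges in $L^1$ to $a(\lambda')I(\Psi,\psi)$. For large $N$, the antisymmetry of $J$ and the identity $\sum_yh(x,y)=0$ give
\[
2N[J\nabla w]'=-4N\Big[w(x)\Big(\psi\big(\tfrac{x+y}{2N}\big)-\psi\big(\tfrac xN\big)\Big)\cdot h(x,y)\Big]' .
\]
As $\psi$ is Lipschitz, this is at most $\delta^{-1}[w(x)^2]'+C_\psi\delta[|h|^2]'$ in absolute value. Finally, $[|h|^2]'$ converges in $L^1$ to $d\,a(\lambda')|U|\le1$.
\end{proof}

\begin{proposition}\label{prop:cont}
The function $a$ is non-decreasing and right-continuous on $(0,\infty)$. It is positive and continuous on $(\lambda_c,\infty]$.
\end{proposition}

\begin{proof}
Write a process of intensity $\lambda$ as the union of one of intensity $\lambda'<\lambda$ and an independent remainder. Averaging $\phi$ over the remainder and using Jensen's inequality shows that $a(\lambda')\le a(\lambda)$. As an infimum of continuous functions, $a$ is upper semicontinuous. Hence it is right-continuous.

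\emph{Positivity.} Let $\lambda>\lambda_c$, and let $g$ be a field that equals a gradient $\nabla u$ on the infinite component. With $\mathbf e_i$ the standard basis, $\Delta_i(g)=\bar u(\mathbf e_i)-\bar u(0)$ depends only on $g$, and does so linearly. Since $e_u(z)\le4\lambda^{-2}\sum_{v\in Q_z}\sum_{x\sim v}g(v,x)^2$, we have $\EE\,\tilde e_u(z)\lesssim\|g\|_\lambda^2$. So \eqref{eq:local} and H\"older's inequality give
\begin{equation}\label{eq:slope}
\|\Delta_i(g)\|_{L^{3/2}(\PP)}\le\big\|(W_0\tilde e_u(0))^{1/2}\big\|_{L^{3/2}(\PP)}\lesssim\|g\|_\lambda .
\end{equation}
If $u=x_1+\phi$ with $\phi$ local, then $\bar u(z)-Lz_1$ is stationary and integrable, so
\begin{equation}\label{eq:mean}
\EE\,\Delta_i(g)=L\delta_{i1}.
\end{equation}
Together these show that $a(\lambda)>0$.

\emph{Left-continuity at a finite $\lambda$.} Let $\lambda_c<\lambda_1<\lambda_2<\dots\uparrow\lambda$. Give the points of $\omega$ independent uniform marks, and let $\omega_k$ consist of those with mark at most $\lambda_k/\lambda$. Fields may now depend on the marks. Choose $\phi_k$ attaining $a(\lambda_k)$ up to $1/k$. Let $g_k$ be $\nabla(x_1+\phi_k)$, computed in $\omega_k$, on the edges of $\omega_k$, and zero on the other edges. Then $\|g_k\|_\lambda^2\le a(\lambda-)+1/k$. By weak compactness and Mazur's lemma, suitable convex combinations of $\{g_j:j\ge k\}$ converge in norm to a field $g$ with $\|g\|_\lambda^2\le a(\lambda-)$. Every cycle of $\omega$ eventually lies in $\omega_k$, so $g=\nabla u$ on the infinite component of $\omega$.

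Define $\bar u$ using the blocks of $\omega_1$, and normalise so that $\bar u(0)=0$. Each $g_k$ satisfies \eqref{eq:mean}. The proof of \eqref{eq:slope} is unaffected by the additional randomness, so $g$ satisfies \eqref{eq:mean} too. The ergodic theorem, applied in each coordinate direction in turn, gives $\EE|\bar u(z)-Lz_1|=o(|z|)$. The maximum of $|u(x)-\bar u(z)|$ over the points $x\in Q_z$ of the infinite component is finite, and its law does not depend on $z$. Hence $\max_{x\in Q_z}|u(x)-x_1|/N\to0$ in probability, uniformly over the blocks meeting $[0,N]^d$.

Apply Lemma~\ref{lem:flow} with $\lambda'=\lambda$, $\Psi(\xi)=\xi_1$, and $f$ equal to $u/N$ truncated to $[0,1]$. We have just shown that $\EE[(f-\Psi_N)^2(x)]'\to0$, while $\EE[(N\nabla f)^2]'\le\|g\|_\lambda^2$. So $\|g\|_\lambda^2\ge a(\lambda)I(\Psi,\psi)-C_\psi\delta$. Letting $\delta\to0$ and optimising over $\psi$ gives $a(\lambda-)\ge a(\lambda)$.

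\emph{Continuity at infinity.} Taking $\phi=0$ shows that $a\le1/(d+2)$. Let $\lambda\to\infty$, and choose $u=x_1+\phi$ with $\|\nabla u\|_\lambda^2\le a(\lambda)+1/\lambda$. Fix a small $s$ with $L/s\in\mathbb N$, and divide the blocks into cubes of side $s$. Call such a cube $S\subset Q_z$ \emph{full} if $z$ is regular and $|\omega\cap S|\ge(1-s)\lambda s^d$. Let $u(S)$ be the average of $u$ over $\omega\cap S$ if $S$ is full, and $\bar u(z)$ otherwise. By \eqref{eq:local}, $(u(S)-\bar u(z))^2\le C_sW_z\tilde e_u(z)$.

Choose $S$ uniformly among the small cubes of $Q_0$. For $v\in s\Z^d$ with $0<|v|\le1-s\sqrt d$, let $Z_v=u(S+v)-u(S)$. By stationarity $\EE Z_v=v_1$, and by \eqref{eq:slope} $Z_v$ stays bounded in $L^{3/2}$ as $\lambda\to\infty$. The event $E_v$ that $S$ and $S+v$ are both full has probability tending to $1$. Hence $\EE(Z_v^2\one_{E_v})\ge(\EE Z_v\one_{E_v})^2\to v_1^2$. Every point of $S$ is a neighbour of every point of $S+v$, so Jensen's inequality gives
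\[
\|\nabla u\|_\lambda^2=\frac1{\gamma_d\lambda^2s^d}\,\EE\sum_{x\in\omega\cap S}\sum_{y\sim x}(\nabla u)^2\ge\frac{(1-s)^2}{\gamma_d}\sum_vs^dv_1^2-o(1).
\]
As $s\to0$, the main term tends to $\gamma_d^{-1}\int_{|v|\le1}v_1^2\,dv=1/(d+2)$.
\end{proof}

\section{Asymptotics of the mixing and relaxation time}\label{sec:mix}

Write $\kappa=\kappa(\lambda_*)$. By Lemma~\ref{lem:giant} and Proposition~\ref{prop:cont}, $\kappa(\lambda)\to\kappa>0$. Let $0=\Lambda_0<\Lambda_1\le\dots$ be the eigenvalues of $-\frac12\Delta$ on $\T$, with Neumann conditions in the cube. For functions $f_n$ on $\cC$ and $F\in L^2(\T)$, we write $f_n\to F$ if $\|f_n-\Psi_N\|_2\to\|F-\Psi\|_{L^2(\T)}$ for every continuous $\Psi$. We realise the graphs for different $n$ on one probability space.

\begin{proposition}\label{prop:conv}
Every subsequence has a further subsequence along which the following hold almost surely.
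\begin{itemize}
\item[(a)] $\int\Psi_N\,d\mu\to\int_\T\Psi$ for every continuous $\Psi$.
\item[(b)] $\limsup N^2(1-\beta_j)\le\kappa\Lambda_j$ for every $j$.
\item[(c)] If, along any still further subsequence, $f_n\to F$ and $N^2\cE(f_n)$ is bounded, then $F\in H^1(\T)$ and $\liminf N^2\cE(f_n)\ge\frac\kappa2\int_\T|\grad F|^2$.
\end{itemize}
\end{proposition}

\begin{proof}
We reduce each part to countably many limits in probability. These hold almost surely along a subsequence. For (a), and for $[\one_\cC]\to m(\lambda_*)$, this is Lemma~\ref{lem:giant}.

(b) Fix $\eps>0$. By Lemma~\ref{lem:h} there are local $\phi_i$ such that the fields $g_i=\nabla(x_i+\phi_i)$ have Gram matrix at most $(a(\lambda_*)+\eps)\mathrm{Id}$ for all $\lambda$ near $\lambda_*$. If $\lambda_*=\infty$, take $\phi_i=0$. For $F$ in the span of the first $j+1$ eigenfunctions of the Laplacian, define
\[
f=F_N+\frac1N\sum_i(\partial_iF)_N\,\phi_i,\qquad\text{so that}\qquad N\nabla f=\sum_i(\partial_iF)_N(x)\,g_i+O(1/N).
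\]
On the torus, $\nabla x_i$ means the displacement along the edge. By \eqref{eq:forms}, \eqref{eq:lln} and Lemma~\ref{lem:giant},
\[
\|f\|_2^2=\int F^2+o(1),\qquad N^2\cE(f)\le\frac{[(N\nabla f)^2]}{2[\one_\cC]}\le\frac{a(\lambda_*)+\eps}{2m(\lambda_*)}\int|\grad F|^2+o(1)
\]
in probability. The map $F\mapsto f$ is linear on a finite-dimensional space, so the errors are uniform on its unit sphere. Since $\eps$ is arbitrary, the min-max principle gives $(N^2(1-\beta_j)-\kappa\Lambda_j)^+\to0$ in probability.

(c) Fix $\lambda'\in(\lambda_c,\lambda_*)$ and $\delta,\Psi,\psi$ as in Lemma~\ref{lem:flow}, and regard $(0,N)^d$ as a subset of $N\T$. Keep each point of $\omega$ in this cube independently with probability $\lambda'/\lambda$. Add an independent process of intensity $\lambda'$ on the rest of $\R^d$. The result is a Poisson process of intensity $\lambda'$. A point of its infinite component in $NU$ is joined in $G$ to a distance of order $N$, so it lies in $\cC$ on the high probability event of Lemma~\ref{lem:giant}. Each pair of points is kept with probability $(\lambda'/\lambda)^2$. Taking the expectation of Lemma~\ref{lem:flow} given $\omega$ and using \eqref{eq:forms}, we obtain on that event, for all $f\colon\cC\to\R$,
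\[
[\one_\cC]\big(2N^2\cE(f)+\delta^{-1}\|f-\Psi_N\|_2^2\big)\ge a(\lambda')I(\Psi,\psi)-C_\psi\delta-\EE(\eta_N\mid\omega).
\]
The last term tends to $0$ in probability. We use this inequality for a countable dense family of $\lambda',\delta,\Psi,\psi$. Put $f=f_n$ and let, in this order, $n\to\infty$, $\Psi\to F$ in $L^2$, $\delta\to0$ and $\lambda'\uparrow\lambda_*$. By Proposition~\ref{prop:cont} we get $\liminf2N^2\cE(f_n)\ge\kappa I(F,\psi)$. The supremum over $\psi$ gives $F\in H^1((0,1)^d)$ and the required bound. On the torus we apply the same argument to finitely many translates of the open cube that cover $\T$, and conclude that $F\in H^1(\T)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:llt}]
Suppose that one of the asserted limits fails. Then for some $\eps_0>0$ its error exceeds $\eps_0$ with probability at least $\eps_0$ along a subsequence, which we take to be as in Proposition~\ref{prop:conv}. By \eqref{eq:tight}, for large $A$ there is positive probability that this event and $\Omega_A$ occur together infinitely often. It therefore suffices to consider a deterministic sequence of graphs in $\Omega_A$ satisfying (a)--(c), and to prove the limits along a subsequence.

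\emph{Compactness.} If $\|f_n\|_2$ and $N^2\cE_2(f_n)$ are bounded, then a subsequence of $f_n$ converges. Indeed, by (a) each box defining $\Pi_k$ has mass tending to $k^{-d}$. So along a diagonal subsequence $\Pi_kf_n$ converges to a step function $F^{(k)}$, for every $k$. Proposition~\ref{prop:sob} gives $\limsup_n\|f_n-\Pi_kf_n\|_2=O(k^{-1/2})$. Hence the $F^{(k)}$ form a Cauchy sequence in $L^2(\T)$, and $f_n$ converges to their limit. Approximating by continuous functions and using (a), we also see that this convergence preserves inner products.

\emph{Eigenvalues.} Let $\varphi_j$ be orthonormal eigenfunctions of $P$ for the $\beta_j$. By (b) and $\cE_2\le2\cE$, we may assume that $\varphi_j\to\Phi_j$ for every $j$. The $\Phi_j$ are orthonormal, and by (b) and (c),
\[
\frac\kappa2\int|\grad\Phi_j|^2\le\liminf N^2(1-\beta_j)\le\limsup N^2(1-\beta_j)\le\kappa\Lambda_j .
\]
If $\Phi_0,\dots,\Phi_{j-1}$ are eigenfunctions for $\Lambda_0,\dots,\Lambda_{j-1}$, then the variational principle forces equality throughout and makes $\Phi_j$ an eigenfunction for $\Lambda_j$. By induction, the $\Phi_j$ form an orthonormal eigenbasis and
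\begin{equation}\label{eq:eig}
N^2(1-\beta_j)\to\kappa\Lambda_j .
\end{equation}
We also have
\begin{equation}\label{eq:neg}
N^2(1+\beta_{\min})\to\infty .
\end{equation}
Otherwise a normalised eigenfunction $\varphi$ for $\beta_{\min}$ has $N^2\cE_2(\varphi)$ bounded along a subsequence. By compactness, $\|\varphi-\Psi_N\|_2\le\frac12$ infinitely often for some smooth $\Psi$. Then $\cE(\varphi)^{1/2}\le\cE(\Psi_N)^{1/2}+2^{-1/2}=2^{-1/2}+o(1)$. This contradicts $\cE(\varphi)\to2$.

\emph{Eigenfunctions.} Fix $\eps\in(0,1)$ and let $t=\lceil\eps N^2\rceil$. Since $\Phi_j$ is Lipschitz and $\beta_j^t\varphi_j(x)=\mathbf E_x\varphi_j(X_t)$, Proposition~\ref{prop:heat} gives, uniformly in $x$,
\[
|\beta_j^t\varphi_j(x)-\Phi_j(x/N)|\le\|p_t(x,\cdot)\|_2\|\varphi_j-(\Phi_j)_N\|_2+\frac{C_j}N\mathbf E_x|X_t-x|\le o(1)+C_j'\eps^{1/4}.
\]
Also $\beta_j^t\to e^{-\kappa\Lambda_j\eps}$. Letting $\eps\to0$, we find that $\max_x|\varphi_j(x)-\Phi_j(x/N)|\to0$.

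\emph{The heat kernel.} Compare the expansions
\[
p_t(x,y)=\sum_j\beta_j^t\varphi_j(x)\varphi_j(y),\qquad q_s\Big(\frac xN,\frac yN\Big)=\sum_je^{-\Lambda_js}\Phi_j\Big(\frac xN\Big)\Phi_j\Big(\frac yN\Big),
\]
at $s=\kappa(\lambda)t/N^2=\sigma^2(r)t/n^{2/d}$. For fixed $j$, the difference of the $j$th terms tends to $0$ uniformly in $t,x,y$. Let $t\ge\delta N^2$, where we may assume $\delta\le1$, and put $t_0=\lfloor\delta N^2/4\rfloor$. By Cauchy--Schwarz,
\[
\Big|\sum_{j\ge J}\beta_j^t\varphi_j(x)\varphi_j(y)\Big|\le\max_{j\ge J}|\beta_j|^{t-2t_0}\,\max_x\|p_{t_0}(x,\cdot)\|_2^2\le C_\delta e^{-\kappa\Lambda_J\delta/2}+o(1),
\]
where we used Proposition~\ref{prop:heat}, \eqref{eq:eig} and \eqref{eq:neg}. The series for $q_s$ converges uniformly for $s\ge\kappa\delta/2$. Letting $J\to\infty$ proves Theorem~\ref{thm:llt}.

\emph{Mixing and relaxation.} By \eqref{eq:eig} and \eqref{eq:neg}, $\trel\sim N^2/(\kappa\Lambda_1)$. Here $\Lambda_1=2\pi^2$ on the torus and $\Lambda_1=\pi^2/2$ in the cube. By Theorem~\ref{thm:llt} and (a), the worst-case total variation distance at time $\lfloor sN^2/\kappa\rfloor$ converges to
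\[
\sup_\xi\frac12\int_\T|q_s(\xi,\zeta)-1|\,d\zeta .
\]
On the torus this is $D_d(s)$. In the cube it is $D_d(s/4)$. Indeed, reflected Brownian motion is obtained by folding Brownian motion on $(\R/2\Z)^d$. Folding does not increase the distance from equilibrium, and preserves it when the motion starts at a corner. As $D_d$ is continuous and strictly decreasing, the limit of $\tmix(\eps)$ follows.

At time $t$, the lazy and continuous time walks have made $\mathrm{Bin}(t,\frac12)$ and $\mathrm{Pois}(t)$ steps of the simple walk. For $t$ of order $N^2$, these numbers are $t/2+o(N^2)$ and $t+o(N^2)$ with probability $1-o(1)$. Theorem~\ref{thm:llt} then gives the same limiting distance, with time halved for the lazy walk. The relaxation times of these walks are $2/(1-\beta_1)$ and $1/(1-\beta_1)$.
\end{proof}

\section{Near-critical bound for \texorpdfstring{$d\ge2$}{d>=2}}\label{sec:crit}

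Let $\theta(\lambda)$ be the probability that a point added at the origin of $\R^d$ lies in an infinite component. We do not use $\theta(\lambda_c)=0$. The first step is a version of the backbone bound of Chayes and Chayes \cite{CC}.

\begin{lemma}\label{lem:backbone}
For $\lambda>\lambda_c$ we have $a(\lambda)\le\theta(\lambda)^2$ and $\kappa(\lambda)\le\sqrt{a(\lambda)}$.
\end{lemma}

\begin{proof}
Cauchy--Schwarz applied to $a=\langle h_1\nabla x_1\rangle_\lambda$ gives $a\le\langle\one\{h_1\ne0\}\rangle_\lambda$. Suppose $h_1(x,y)>0$, and write $h_1=\nabla u$ with $u$ harmonic. Then there is an infinite path from $y$ along which $u$ strictly increases, and one from $x$ along which $u$ strictly decreases. These paths are disjoint, so the BK inequality gives $a\le\theta^2$. Since $m\ge\theta\ge\sqrt a$, the second bound follows.
\end{proof}

\begin{proposition}\label{prop:zero}
We have $a(\lambda_c)=0$.
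\end{proposition}

\begin{proof}
We assume that $a(\lambda)>0$ and show that there is percolation at a smaller intensity. The current $h_1$ produces infinite paths in narrow cones. We then run a renormalisation with seeds in the manner of \cite{BGN,BG}, which the cones make short.

\emph{Step 1: percolation in cones.} Let $h^+=\max(h_1,0)$. By harmonicity,
\[
c(x):=\sum_yh^+(x,y)=\sum_yh^+(y,x).
\]
Sample $(\omega\cup\{0,Y\},Y)$ from the law defining $\langle\cdot\rangle_\lambda$, biased by $h^+(0,Y)$. Put $Y_0=0$ and $Y_1=Y$, and continue the path with transition probabilities $h^+(x,y)/c(x)$. For a bounded field $g$, exchanging $x$ and $y$ and using the second expression for $c$ gives
\[
\Big\langle h^+(x,y)\sum_z\frac{h^+(y,z)}{c(y)}g(y,z)\Big\rangle_\lambda=\langle h^+g\rangle_\lambda .
\]
So the configuration seen from $(Y_t,Y_{t+1})$ is a stationary Markov chain. The mean of the first coordinate of $Y_1$ is a positive multiple of $\langle h^+\nabla x_1\rangle_\lambda=a(\lambda)/2>0$. By Birkhoff's theorem, $Y_t/t$ has a non-zero limit with positive probability. Such a path eventually avoids the two added points. Finitely many rotations of any non-empty open cone with apex $0$ cover $\R^d\setminus\{0\}$. By rotation invariance, the graph induced on any such cone therefore has an infinite component with positive probability.

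\emph{Step 2: a local event.} Write $x=(x_1,x')$. For $v\in\{-2,\dots,2\}^{d-1}$ and $\ell\in\mathbb N$, let
\[
\Gamma=\{x:x_1>0,\ |x'-x_1v|_\infty<\ell+x_1/4\},\qquad B=(0,\tfrac12]\times[-\ell,\ell]^{d-1}.
\]
Let $E_\ell$ be the event that the graph induced on $\Gamma$ has an infinite component meeting $B$. These events increase with $\ell$. Their union has positive probability, by Step 1 and the Harris inequality: ask in addition that all cells of a large box $(0,R]\times[-R,R]^{d-1}$ be occupied. The union is invariant under translations parallel to $\{x_1=0\}$. By ergodicity, $\PP(E_\ell)\to1$.

The \emph{plate} at $y\in\Z^d$ is $y+(-1,0]\times(-\ell,\ell]^{d-1}$. It is \emph{filled} if all its grid cubes of side $\frac1{2d}$ are occupied. The points of a filled plate are connected, and every point in $y+B$ is a neighbour of one of them.

For $k\ge1$, let $\mathcal F_k$ be generated by the points with $x_1\le k$. Let $O_k$ be the set of $x\in\Gamma$ with $x_1>k$ that are within distance $1$ of a vertex joined to $B$ inside $\Gamma\cap\{x_1\le k\}$. On $E_\ell$ the set $O_k$ contains a point of $\omega$, so $\PP(E_\ell\mid\mathcal F_k)\le1-e^{-\lambda|O_k|}$. By L\'evy's zero-one law, $|O_k|\to\infty$ almost surely on $E_\ell$. Tile the layer $k<x_1\le k+1$ by plates. Given $\mathcal F_k$, a plate $S$ is filled and contains a point of $\omega\cap O_k$ with probability at least $c_{\ell,\lambda}|O_k\cap S|$, by the Harris inequality. These events are independent, so none occurs with probability at most $e^{-c_{\ell,\lambda}|O_k|}$.

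Given $\eps>0$, choose $\ell$ large and then $H=k+1$ large. The following event $E$ then has probability greater than $1-\eps$: for every $v$, the set $B$ is joined inside $(0,H]\times[-3H,3H]^{d-1}$ to a filled plate at some $y$ with $y_1=H$ and $|y'-Hv|_\infty\le H/2$. The event $E$ depends only on that bounded box. So its probability also exceeds $1-\eps$ at some intensity $\lambda'<\lambda$.

\emph{Step 3: oriented percolation.} Work at intensity $\lambda'$, and condition on the plate at $0$ being filled. Let $\mathbf e$ be the first basis vector of $\R^{d-1}$. For $k\ge0$ and $k+j$ even, put
\[
T_{k,j}=\{y\in\Z^d:y_1=kH,\ |y'-jH\mathbf e|_\infty\le H\}.
\]
Call $(k,j)$ \emph{reached} if a filled plate at some $y\in T_{k,j}$ is joined to the plate at $0$ inside $\{x_1\le kH\}$. In that case let $y_{k,j}$ be the first such $y$ in a fixed order. Otherwise let it be the centre of $T_{k,j}$. Call $(k,j)$ \emph{open} if the translate of $E$ by $y_{k,j}$ occurs.

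If $(k,j)$ is reached and open, then both sites $(k+1,j\pm1)$ are reached. To see this, take for $v$ a lattice point nearest to $(j\pm1)\mathbf e-y_{k,j}'/H$. The states of the sites below level $k$ are $\mathcal F_{kH}$-measurable. Given $\mathcal F_{kH}$, each site of level $k$ is closed with probability less than $\eps$, and sites of that level at mutual distances greater than $8$ are independent. Hence any $i$ sites at mutual distances greater than $8$ are all closed with probability at most $\eps^i$. If $\eps$ is a small enough absolute constant, the contour argument of \cite[Section 10]{Dur} gives an infinite open oriented path from $(0,0)$ with positive probability. Thus $\lambda>\lambda'\ge\lambda_c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sigma}]
Continuity and the limit at infinity follow from Lemma~\ref{lem:giant} and Proposition~\ref{prop:cont}. By Lemma~\ref{lem:backbone}, the right-continuity of $a$ and Proposition~\ref{prop:zero}, we have $\kappa(\lambda)\le\sqrt{a(\lambda)}\to0$ as $\lambda\downarrow\lambda_c$.

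Theorem~\ref{thm:main} holds for all admissible sequences of radii, so it holds uniformly for $r\in[r_g+\frac1k,r_g+1]$, for each $k$. By a diagonal argument there is $\delta_n\to0$ such that its limits for $\tmix$ and $\trel$ hold whenever $r_g+\delta_n\le r(n)\le r_g+1$. If also $r(n)\to r_g$, then $\sigma^2(r)\to0$ and the last assertion follows.
\end{proof}

\section{Near-critical bound for \texorpdfstring{$d=2$}{d=2}}\label{sec:plane}

We show that the largest component is spread out while its backbone is small. The volume estimates follow the lattice arguments of \cite{BCKS}. The idea that a small backbone slows the walk goes back to Kesten \cite{Kes}.

We use two facts about the plane \cite{Ale,ATT}. At $\lambda_c$ there is no infinite component. For $\lambda\ge\lambda_c$, the discs of radius $\frac12$ around the points cross a large rectangle of any fixed aspect ratio the long way with probability bounded below.

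Assume that $\lambda_c\le\lambda\le2\lambda_c$. Let $\alpha(s,t)$ be the probability that a path starts within distance $s$ of a given location in $\R^2$ and ends at distance at least $t$ from it. For $t>s+2$ this event depends only on the points at distance between $s-1$ and $t+1$. For $t\le s+2$ we set $\alpha(s,t)=1$. Write $\alpha(t)=\alpha(3,t)$. For $1\le s\le t$ we have the standard estimates
\begin{equation}\label{eq:arms}
\alpha(s)\,\alpha(10s,t)\lesssim\alpha(t),\qquad \alpha(s)\lesssim\sqrt{t/s}\;\alpha(t).
\end{equation}
For the first, join the two arms by boundedly many rectangle crossings at scale $s$, using the Harris inequality. For the second, a crossing of a square of side $4t$ passes through one of $O(t/s)$ discs of radius $10s$ on its middle line, and gives two disjoint arms from that disc. The BK inequality yields $\alpha(10s,t)^2\gtrsim s/t$, and we combine this with the first estimate.

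\begin{proof}[Proof of Proposition~\ref{prop:plane}]
Fix $\eps>0$. Tile the torus by squares of side between $\frac14$ and $\frac12$, so that the points in each square form a clique.

\emph{The component is large.} Let $t=\delta N$ with $\delta$ small, and fix a location $x_0$. Let $Z$ count the squares with centre within distance $t$ of $x_0$ that contain a vertex joined to distance $5t$ from that centre. By the Harris inequality and \eqref{eq:arms}, $\EE Z\gtrsim t^2\alpha(t)$. Two squares at a large distance $\rho$ are both counted with probability at most
\[
\alpha(\rho/3)^2\,\alpha(10\rho/3,5t)\lesssim\sqrt{t/\rho}\;\alpha(t)^2 .
\]
For bounded $\rho$ we use $\alpha(t)\lesssim\sqrt t\,\alpha(t)^2$. Summing gives $\EE Z^2\lesssim(\EE Z)^2$, so $Z\ge\EE Z/2$ with probability bounded below. By the Harris inequality we may also require a circuit around $x_0$ between radii $2t$ and $3t$, which joins all the counted squares. This event depends on a disc of radius $7t$, and the torus contains order $\delta^{-2}$ disjoint such discs. Taking $\delta$ small, with probability at least $1-\eps$ we have
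\begin{equation}\label{eq:big}
\deg(\cC)\ge|\cC|\ge c_\eps N^2\alpha(N).
\end{equation}

\emph{The component is spread out.} Sum $\deg(x)\deg(y)$ over the pairs of vertices in a common component with $|x-y|\le10\eta N$. The total degree of a square depends only on the points within distance $2$ of its centre. So the sum has expectation
\[
\lesssim N^2\sum_{\rho\le11\eta N}\rho\,\alpha(\rho/3)^2\lesssim\eta N^4\alpha(N)^2 .
\]
Choose $\eta=\eta(\eps)$ small. By \eqref{eq:big} and Markov's inequality, outside a further event of probability $\eps$, every disc of radius $5\eta N$ has $\mu$-mass at most $\frac12$. By averaging, some disc of radius $\eta N$ has mass at least $\eta^2$. Call its centre $o$.

\emph{A test function.} Let $f\colon\cC\to\R$ equal $0$ within distance $\eta N$ of $o$, equal $1$ beyond distance $5\eta N$, and be harmonic elsewhere. Then $\Var_\mu(f)\ge\eta^2/2$. Let $g$ be the function of $|x-o|$ that is $0$ up to $2\eta N$, is $1$ from $4\eta N$ on, and is linear in between. Harmonicity gives $\sum\nabla f\,\nabla(f-g)=0$, with the sum over the edges of $\cC$. By Cauchy--Schwarz,
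\[
\sum(\nabla f)^2\le\sum(\nabla g)^2\one\{\nabla f\ne0\}.
\]
As in Lemma~\ref{lem:backbone}, each edge that contributes to the right side has two disjoint arms to distance $\eta N/2$. By the Mecke formula, the BK inequality and \eqref{eq:arms}, the expected number of such edges in the whole torus is at most $C_\eta N^2\alpha(N)^2$. So, outside a further event of probability $\eps$, we have $\sum(\nabla f)^2\le C_\eps\alpha(N)^2$. With \eqref{eq:big} this gives
\[
\trel\ge\frac{\Var_\mu(f)}{\cE(f)}\ge\frac{c_\eps'N^2}{\alpha(N)}
\]
with probability at least $1-3\eps$.

For fixed $R$ and large $N$ we have $\alpha(N)\le\alpha(R)$, and $\alpha(R)$ converges to its value at $\lambda_c$. That value tends to $0$ as $R\to\infty$, so $\alpha(N)\to0$. Since $N^2=n/r^2$ and $\tmix\ge(\trel-1)\log2$ \cite[Theorem 12.5]{LP}, the proposition follows.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:giant}}\label{app}

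\begin{proof}
From Section~\ref{sec:sob} we use only \eqref{eq:tails} and Lemma~\ref{lem:holes}. Positivity holds because $m\ge\theta$.

Let $g_R$ be the indicator that $x$ is joined to a point at distance greater than $R$. It is a local field, and $\langle g_R\rangle_\lambda$ is continuous on $(0,\infty]$, with value $1$ at infinity. By Lemma~\ref{lem:holes}, for $x\in Q_z$ we have $g_R=\one_{\cC'}$ unless $\rho_z\ge cR$. So \eqref{eq:tails} and Cauchy--Schwarz give, uniformly for $\lambda$ near $\lambda_*$,
\[
|\langle g_R\rangle_\lambda-m(\lambda)|\le Ce^{-cR},\qquad \EE\big([\,|g_R-\one_{\cC'}|\,]\,\one_{\Omega_0}\big)\le Ce^{-cR}.
\]
The first bound shows that $m$ is continuous at $\lambda_*$, which was arbitrary. Both bounds together with \eqref{eq:lln} show that $[\Psi_N(x)\one_{\cC'}]\to m(\lambda_*)\int\Psi$ in probability.

It remains to check that $\cC'=\cC$ with high probability. With high probability every block contains at most $C\lambda\log N$ points and $\deg(\cC')\gtrsim\lambda^2N^d$. Then $|\cC'|\gtrsim\lambda N^d/\log N$. By Lemma~\ref{lem:holes}, every other component has diameter $O((\log N)^2)$, and hence $O(\lambda(\log N)^{2d+1})$ vertices. So $\cC'$ is the largest.
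\end{proof}

\end{document}
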